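# Hardness of Covering and Partitioning Simple Polygons with Pieces of Bounded Radius or Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that covering a simple polygon with a minimum number of geodesic unit disks is strongly NP-hard. Hardness for polygons with holes has been known since 2013 [Vigan], while the case without holes was still open in 2026 [Browne and Kasthurirangan, ESA]. The same result holds for partitions and for pieces that must fit in a Euclidean unit disk. It follows that the geodesic $k$-center problem in a simple polygon has no FPTAS unless P = NP.

We build on an idea of Abrahamsen and Stade [FOCS 2024], who let rows and columns of squares carry signals across each other and placed all logic on the boundary. Our signals are tiny slides of the rows of the hexagonal disk covering. To first order, rows in three directions slide independently, and an area argument shows that every cover with the prescribed number of disks is close to the hexagonal one.

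A second construction shows that covering and partitioning a simple polygon with pieces of unit diameter, straight-line or geodesic, is also NP-hard.

## 1 Introduction

Dividing a region into few pieces of bounded size is a basic task in computational geometry. It arises when facilities must be placed so that everyone has one within walking distance, and when a large object must be manufactured in parts.

A *piece* of a polygon $P$ is a polygon $Q\subseteq P$. We consider four measures of its size.

- The *radius* is the radius of the smallest disk containing $Q$.
- The *geodesic radius* is the smallest $\rho$ such that some point of $Q$ reaches all others by paths of length at most $\rho$ in $Q$.
- The *diameter* is the largest distance between two points of $Q$.
- The *geodesic diameter* is the largest length of a shortest path in $Q$.

For each measure, the problem **Cover** asks, given $P$ and $k$, whether $P$ is the union of at most $k$ pieces of size at most 1. In **Partition**, the pieces must also have disjoint interiors. Steiner points are allowed. Our results are unchanged if paths may use all of $P$.

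Vigan [15] proved that Cover is NP-hard for geodesic radius when $P$ may have holes. Browne and Kasthurirangan [5] observed that his construction handles all four geodesic problems, and noted that it is not known whether they remain hard for *simple* polygons, that is, polygons without holes. Abrahamsen and Rasmussen [2] studied Partition in simple polygons for radius, diameter and geodesic diameter. They expected these problems to be hard, but remarked that the problems do not lend themselves easily to a reduction. One obstacle is that optimal disk covers are poorly understood even when $P$ is a square.

The closest result is by Abrahamsen and Stade [3], who proved hardness in simple polygons for pieces that fit in an axis-aligned unit square. After a rotation, their proof also applies to geodesic disks in the $L_1$ metric [5]. We settle the four Euclidean measures.

**Theorem 1.** *For radius and for geodesic radius, Cover and Partition are strongly NP-hard, even for simple polygons.*

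The *geodesic $k$-center problem* asks for $k$ points in $P$ that minimize the largest geodesic distance from a point of $P$ to the nearest of them. Here $k$ is part of the input.

**Corollary 2.** *The geodesic $k$-center problem in simple polygons is strongly NP-hard and has no FPTAS unless P = NP.*

**Theorem 3.** *For diameter and for geodesic diameter, Cover and Partition are NP-hard, even for simple polygons contained in a strip of height 2.*

The reduction for Theorem 3 is from Subset Sum, so it does not give strong NP-hardness.

### 1.1 Other related work on covering and partitioning

Covering a finite point set with unit disks is a classical NP-hard problem [7]. Without Steiner points, bounded-size partitions of a simple polygon can be optimized in polynomial time [6], but holes make such problems hard [16].

With Steiner points, constant-factor approximations for simple polygons were given in [2]. Browne and Kasthurirangan [5] obtained the factor 9 for geodesic radius and the factor 15 for partitions of bounded geodesic diameter. For axis-aligned squares there is a PTAS [1]. Rabanca and Vigan [13] gave a 2-approximation for covering only the boundary with geodesic unit disks. The geodesic $k$-center problem has a 2-approximation and is NP-hard with holes [15]. In simple polygons it is solvable in polynomial time for $k=2$ [12].

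### 1.2 Technical overview

Two ideas from [3] guide the first construction. A tight count ties every piece to its own *reference center*, even far from the boundary. Signals then travel along rows that cross without interacting, so that gadgets are needed only on the outer boundary.

For disks, our reference centers are those of the hexagonal covering, which is the thinnest covering of the plane [11]. We replace the count by the area argument of Fejes Tóth [8], in a stable form that is tight for our polygon, boundary included. The disks can then move only slightly, and the covering condition becomes a system of linear inequalities. First-order motions of coverings were studied by Bezdek, Bezdek and Connelly [4]. In our system, the rows of the lattice slide along themselves in three directions. These slides are an infinitesimal form of the train tracks of rhombic tilings [10].

In a long strip, the sliding rows repeat at each place on the boundary a value that occurred a fixed distance earlier. Small spikes impose disjunctions on these values, and this suffices to evaluate a formula. Section 2 gives the details. In Section 3 the signals travel along diameters, which cross inside the pieces.

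## 2 Pieces of bounded radius

### 2.1 Schematics of the construction

We first isolate the combinatorial problem that the polygon realizes. An instance of **Delay-Line** consists of:

- integers $N\ge1$ and $h\ge4$ in unary, with $h\equiv1\pmod 3$;
- for each $m\in\{1,\dots,N\}$, intervals $X_m$ and $R_m=[r_m^-,r_m^+]$ with integer endpoints in $[-4,4]$;
- a set of indices $m$ with $r_m^-<r_m^+$, called *switches*, each with a threshold $\theta_m\in\{-2,-1,0,1\}$.

For all other $m\in\mathbb Z$, put $X_m=R_m=\{0\}$. For a sequence $(z_m)_{m\in\mathbb Z}$, write
$$x_m=z_{m-1}-z_{m-h},\qquad r_m=z_m-z_{m-h}.$$
A *solution* is an integer sequence with $x_m\in X_m$ and $r_m\in R_m$ for all $m$, such that every switch satisfies
$$(x_m\le\theta_m\text{ and }r_m\le r_m^-)\quad\text{or}\quad(x_m\ge\theta_m+1\text{ and }r_m\ge r_m^+).\tag{1}$$
Every solution is constant on $m\le0$ and constant on $m\ge N+1-h$. By adding a constant, we assume that $z_m=0$ for $m\le0$.

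**Lemma 4.** *Delay-Line is NP-hard.*

*Proof.* Take a CNF formula with variables $\xi_1,\dots,\xi_d$ and $q$ clauses. Choose the smallest admissible $h\ge2d+1$ and let $N=(2q+2)h$. We call the index $(i-1)h+j$, for $1\le j\le h$, *position $j$ of round $i$*, and write $z(i,j)$, $x(i,j)$, $r(i,j)$ accordingly. Position $h$ always has $R=\{0\}$, so $z$ vanishes there. Unless stated otherwise, $X=[-4,4]$.

- In round 1, let $R=[0,1]$ in positions $1,3,\dots,2d-1$, and $R=\{0\}$ elsewhere.
- In round $2t$, for $1\le t\le q$, each position $j<h$ is a switch with $R=[0,3]$. The threshold is $0$ in position $2a$ if $\xi_a$ occurs in clause $t$. It is $-1$ in position $2a-1$ if $\neg\xi_a$ occurs in clause $t$. All other thresholds are 1. Position $h$ has $X=\{3\}$.
- In round $2t+1$, each position $j<h$ is a switch with $R=[-3,0]$ and threshold $-2$.
- In round $2q+2$, each position $j<h$ has $R=[-1,0]$.

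Put $y(j)=z(1,j)$ and $y(0)=0$, and read $y(2a-1)$ as the value of $\xi_a$. Suppose that $z(2t-1,j)=y(j)$ for all $j$. With $r(2t,0)=0$, we have
$$x(2t,j)=r(2t,j-1)+y(j-1)-y(j).$$
So (1) forces $r(2t,j)=0$ before the first position that belongs to a true literal of the clause, and $r(2t,j)=3$ from there through position $h-1$. Since $x(2t,h)=r(2t,h-1)$, the constraint in position $h$ holds exactly if the clause is satisfied.

In the next round, induction on $j$ gives $x(2t+1,j)=y(j-1)-y(j)-r(2t,j)$. This forces $r(2t+1,j)=-r(2t,j)$, so $z(2t+1,j)=y(j)$ again.

Hence a solution gives a satisfying assignment. Conversely, a satisfying assignment determines the first $2q+1$ rounds, and the last round can return $z$ to zero. All values $x_m$ lie in $[-4,4]$. ∎

The geometry will only supply approximate solutions.

**Lemma 5.** *Let $z_m$, $m\le N+h$, be reals with $z_m=0$ for $m\le0$. Suppose they satisfy the constraints for $1\le m\le N+h$ when each inequality is relaxed by $e<1/(2(N+h+1))$. Then the instance has a solution.*

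*Proof.* Choose $t\in[0,1)$ so that every $z_m+t$ has distance more than $e$ from $\mathbb Z$. The excluded values of $t$ have measure less than 1, so this is possible. For an integer $c$, the inequality $z_a-z_b\le c+e$ implies $\lfloor z_a+t\rfloor-\lfloor z_b+t\rfloor\le c$. All our inequalities have this form, so the rounded values satisfy the constraints exactly. The constraints for $N<m\le N+h$ make the last $2h$ values equal, and we extend the sequence by this constant. ∎

We fix an instance of Delay-Line for the rest of the section.

### 2.2 Reference centers

Consider the triangular lattice of points
$$c(i,j)=\left(\tfrac32(i+j),\ \tfrac{\sqrt3}2(j-i)\right),\qquad i,j\in\mathbb Z.$$
The *cell* $H_c$ of a lattice point $c$ is its Voronoi region, a regular hexagon inscribed in the unit circle around $c$. We call the vertices of cells *junctions*.

The *core* $C$ is the hexagon with all angles $120^\circ$ whose bottom side runs from $(-3h-2,0)$ to $(3N+3h+2,0)$, whose top side is at height $\sqrt3h$, and whose other four sides have length $h$. All side lengths are $1$ modulo $3$. Each side runs alternately along an edge of a cell and along a long diagonal of a cell, and it begins and ends with an edge.

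The *reference centers* are the lattice points in $C$. Let $k$ be their number. We often identify a reference center with its cell. There are three kinds of *boundary cells*:

- a *half cell* has its center on $\partial C$;
- a *side cell* has exactly one edge on $\partial C$;
- a *corner cell* has two edges on $\partial C$, which meet at a corner of $C$.

Half cells alternate with the other two kinds along $\partial C$. All cells except the half cells are contained in $C$. If there are $g$ half cells, then
$$\operatorname{area}(C)=\tfrac{3\sqrt3}2K,\qquad\text{where }K=k-g/2.\tag{2}$$
A junction in the interior of $C$ is *inner* and belongs to three reference cells. The junction on $\partial C$ shared by two consecutive boundary cells is a *gate*.

For a half cell or side cell $c$, let $\nu_c$ be the outer unit normal of its side of $C$. For a corner cell, let $\nu_c$ be the unit vector from $c$ to the corner. Let $\tau_c$ be $\nu_c$ rotated counterclockwise by $90^\circ$. Thus $\tau_c=(1,0)$ along the bottom and $\tau_c=(-1,0)$ along the top.

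For $1-h\le m\le N+h$, we name the cells
$$A_m=c(m,m),\quad B_m=c(m-1,m),\quad A'_m=c(m-h,m+h),\quad B'_m=c(m-h,m+h-1).$$
Here $A_m=(3m,0)$ is a half cell on the bottom and $B_m$ is the side cell to its left. The cells $A'_m$ and $B'_m$ are their mirror images on the top. Every boundary cell gets an interval $I_c$. It is $R_m$ for $A_m$ and $A'_m$, it is $X_m$ for $B_m$ and $B'_m$, and it is $\{0\}$ otherwise.

### 2.3 Rows and crossings

Suppose that each reference center $c$ is displaced by a vector $u_c$. For an inner junction $v$ with cells $c_1,c_2,c_3$, put $n_a=v-c_a$ and
$$\sigma(v)=\sum_{a=1}^3\langle u_{c_a},n_a\rangle .$$
The $n_a$ are unit vectors with sum zero. To first order, the three displaced unit disks leave no gap near $v$ exactly if $\sigma(v)\ge0$.

Summing $v-c$ over the inner junctions $v$ of a cell $c$ gives $-w_c\nu_c$, where $w_c=\sqrt3$ for half and side cells and $w_c=2$ for corner cells. For all other cells the sum is zero. Therefore
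$$\sum_{v\text{ inner}}\sigma(v)+\sum_{c\text{ boundary}}w_c\langle u_c,\nu_c\rangle=0.\tag{3}$$

A *row* consists of the lattice points with a fixed value of $i$, of $j$, or of $i+j$. Consider the strip between two consecutive parallel rows, and fix a direction $w$ along it. Let $e=cc'$ be a lattice edge from the first row to the second. Exactly one of the three row directions is parallel neither to $e$ nor to the strip. Let $n_e$ be its unit normal with $\langle n_e,w\rangle>0$. The *slip* of $e$ is $\langle u_{c'}-u_c,n_e\rangle$.

**Lemma 6.** *If a lattice triangle with center $v$ lies in the strip, then the slips of its two edges across the strip differ by $\pm\sigma(v)$. Moreover, if $u$ translates each row of one direction along itself, then $\sigma=0$ everywhere.*

*Proof.* Let $c_1c_2$ be the edge parallel to the strip. Then
$$\sigma(v)=\langle u_{c_1}-u_{c_3},n_1\rangle+\langle u_{c_2}-u_{c_3},n_2\rangle.$$
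We have $n_1\perp c_2c_3$ and $n_2\perp c_1c_3$, and the components of $n_1$ and $n_2$ along $w$ have opposite signs. This proves the first claim. For the second, take the strip in the direction of the translations. Then $u_{c_1}=u_{c_2}$, so $\sigma(v)=\langle u_{c_3}-u_{c_1},n_3\rangle$. This is zero, since $n_3$ is perpendicular to the strip. ∎

When $\sigma=0$, each strip thus carries a number unchanged from one end to the other, regardless of the strips that it crosses.

### 2.4 Tips and spikes

Let $L=\Gamma k^5$, where $\Gamma$ is a sufficiently large absolute integer constant, and put $\varepsilon=L^{-2}$ and $\delta=L^{-3}$. Constants hidden in $O(\cdot)$ do not depend on $\Gamma$. We set $\lambda=1$ for geodesic radius and $\lambda=2$ for radius. We repeatedly use that, for a unit vector $n$,
$$1+\langle y,n\rangle\le|n+y|\le1+\langle y,n\rangle+|y|^2/2.\tag{4}$$

**Tips.** Let $c$ be a boundary cell with $I_c=[t^-,t^+]$, and put $e^\pm=\cos(15^\circ)\nu_c\pm\sin(15^\circ)\tau_c$. The three *tips* of $c$ are
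$$c+e^-+\varepsilon t^+\tau_c,\qquad c+\nu_c,\qquad c+e^++\varepsilon t^-\tau_c,$$
each rounded to a nearest point of the grid $\frac{\varepsilon^2}{2}(\mathbb Z\times\sqrt3\,\mathbb Z)$.

**Notches.** Let $v$ be a gate between a half cell $A$ and another cell $B$. Put $n_A=v-A$ and $n_B=v-B$. Then $n_A+n_B$ is a unit vector and has inner product $\frac12$ with each of them. The gate has two *levels* $\ell_A,\ell_B$. For each switch $m$, they are as follows.

| Gate between | $n_A$ | $n_B$ | $\ell_A$ | $\ell_B$ |
|---|---|---|---|---|
| $A_m$ and $B_m$ | $(-1,0)$ | $(\frac12,-\frac{\sqrt3}2)$ | $-r_m^-$ | $(\theta_m+1)/2$ |
| $A'_m$ and $B'_m$ | $(-1,0)$ | $(\frac12,\frac{\sqrt3}2)$ | $r_m^+$ | $-\theta_m/2$ |

At all other gates both levels are zero. The *notch* of $v$ is the point $b_v$ with
$$\langle b_v-v,n_c\rangle=\varepsilon(\ell_c-8)\qquad\text{for }c\in\{A,B\}.$$

**Spikes.** Each gate in the table has a *spike*. This is the triangle with base endpoints $b_v\pm\varepsilon^2(B-A)$ and apex $b_v+8\lambda\varepsilon(n_A+n_B)$. Its purpose is to enforce
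$$\langle u_A,n_A\rangle\ge\varepsilon\ell_A\quad\text{or}\quad\langle u_B,n_B\rangle\ge\varepsilon\ell_B.\tag{5}$$
Suppose that the four cells of switch $m$ are displaced by $\varepsilon r\tau_c$ (the half cells) and $\varepsilon x\tau_c$ (the side cells). Then (5) reads, at the two gates,
$$(r\le r_m^-\text{ or }x\ge\theta_m+1)\quad\text{and}\quad(r\ge r_m^+\text{ or }x\le\theta_m).\tag{6}$$
Since $r_m^-<r_m^+$, this is equivalent to (1). The equivalence persists when each inequality is relaxed by less than $\frac12$.

**The polygon.** The boundary of $P$ follows the boundary cells counterclockwise. It visits the three tips of a cell, then the notch of the next gate, then the tips of the next cell, and so on. At a gate with a spike, it visits the first base endpoint, the apex and the second base endpoint instead of the notch.

For $\varepsilon=0$ and without rounding, this gives a simple polygon $P^0\supseteq C$. It is partitioned into convex polygons $Q_c^0$, where $Q^0_c$ is the convex hull of the inner junctions, gates and tips of $c$. Each $Q_c^0$ is inscribed in the unit circle around $c$ and contains $c$ in its interior. The vertices of $P$ are within $O(\varepsilon)$ of those of $P^0$. At a gate, both edges of $P^0$ make an angle of more than $30^\circ$ with the outward direction $n_A+n_B$. The spikes therefore point into the exterior, and $P$ is simple.

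### 2.5 Partitioning the polygon

**Lemma 7.** *If the instance has a solution, then $P$ has a partition into $k$ simple polygons of size at most $1+\delta$. Size means geodesic radius if $\lambda=1$ and radius if $\lambda=2$.*

*Proof.* Let $z$ be a solution and put $F(a)=z_{\lfloor a/2\rfloor}+z_{\lceil a/2\rceil-h}$. Displace $c=c(i,j)$ by
$$u_c=\varepsilon\left[z_i\left(1,\tfrac1{\sqrt3}\right)+z_{j-h}\left(-1,\tfrac1{\sqrt3}\right)-F(i+j)\left(0,\tfrac1{\sqrt3}\right)\right].$$
Each term translates the rows of one direction along themselves, so $\sigma=0$ by Lemma 6.

Since $0\le j-i\le2h$, all indices of $z$ in this formula lie in $[\frac{i+j}2-h,\frac{i+j}2]$. The formula vanishes if $z$ is constant on this range. Consecutive values of $z$ differ by at most 8, so $|u_c|=O(k\varepsilon)$. Substitution gives
$$u_{A_m}=-u_{A'_m}=(\varepsilon r_m,0),\qquad u_{B_m}=-u_{B'_m}=(\varepsilon x_m,0).$$
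The remaining boundary cells have $\frac{i+j}2\le0$ or $\frac{i+j}2\ge N+1$, so they do not move. Hence every boundary cell has $u_c=\varepsilon t\tau_c$ for some $t\in I_c$.

We now perturb the polygons $Q_c^0$. Since $\sigma(v)=0$ at an inner junction $v$, there is a vector $y$ of length $O(k\varepsilon)$ with $\langle y,n_a\rangle=\langle u_{c_a},n_a\rangle$ for $a=1,2,3$. Move $v$ to $v+y$. Move the tips to their positions in $P$, and move each gate without a spike to its notch.

At a gate with a spike, (5) holds. Choose a cell that satisfies its inequality as the *owner*. Let the edge between the two cells end at the base endpoint farther from the owner, so that the base becomes an edge of the owner's polygon.

Each resulting polygon is star-shaped around $c+u_c$. This is clear for the edges inherited from $Q_c^0$, and the center is at distance about $\frac12$ on the inner side of the line through a base. The polygons fit together edge to edge, and with the spikes they partition $P$.

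By (4), every vertex of the polygon of $c$ is within $1+O(k^2\varepsilon^2)$ of $c+u_c$. For inner junctions, this follows from the choice of $y$. For tips, it follows from $t\in I_c$. For notches and base endpoints, it follows from $\ell_c-8\le-4$ and $|u_c|\le4\varepsilon$.

Finally, add each spike to the polygon of its owner $c$. By (5), we have $\langle b_v-c-u_c,n_c\rangle\le1-8\varepsilon$. If $\lambda=1$, every point of the spike is reached from $c+u_c$ through $b_v$ by a path of length at most $1+O(\varepsilon^2)$. If $\lambda=2$, the apex lies $8\varepsilon$ beyond $b_v$ in direction $n_c$, so the spike is within distance $1+O(\varepsilon^2)$ of $c+u_c$. All these errors are less than $\delta$. ∎

### 2.6 Every cover is nearly hexagonal

**Lemma 8.** *If $k$ disks of radius $1+4\delta$ cover $P$, then they can be indexed by the reference centers so that the disk of $c$ has center $c+u_c$ with $|u_c|=O(k^{5/4}\varepsilon^{1/4})$.*

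*Proof.* Let $o_1,\dots,o_k$ be the centers. Every point of $C$ is within $O(\varepsilon)$ of $P$, so the disks of some radius $\rho_0=1+O(\varepsilon)$ around the $o_i$ cover $C$.

**Step 1: Moving the centers into $C$.** We find *sites* $s_i\in C$ and a radius $\rho=1+O(\varepsilon)$ such that

> (∗) every point of $C$ within $\rho_0$ of $o_i$ is within $\rho$ of $s_i$.

For each half cell $c$, choose a disk containing its middle tip, and call this disk *outer*. These tips have pairwise distances at least $3-2\varepsilon^2$, so we get $g$ distinct disks.

Consider the line through the side of $C$ that contains $c$. After moving the center of the outer disk by $O(\delta)$ and enlarging the disk accordingly, the center is not on the inner side of this line. The part of the disk on the inner side is then empty or a cap that is at most a half-disk. Its chord is within $2+O(\varepsilon)$ of the tip, and hence within $\sqrt3+O(\varepsilon)$ of $c$. So the cap lies in a disk of radius $1+O(\varepsilon)$ whose center is on the line, at distance less than $\frac34$ from $c$. Here we used $\sqrt3-1<\frac34$. Take this center as the site.

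For every other disk, take the point of $C$ nearest to $o_i$. Now perturb all sites by a negligible amount, keeping the outer sites on their sides and moving the others into the interior of $C$. We may assume that the sites are distinct, that all Voronoi vertices have degree 3 and avoid $\partial C$, and that no Voronoi edge contains a corner of $C$.

**Step 2: Counting edges.** Let $V_i$ be the Voronoi region of $s_i$ within $C$. It lies within distance $\rho$ of $s_i$. An outer site is more than $\frac54$ away from all other sides of $C$, so its region touches only its own side.

For an outer site, let $W_i$ be the union of $V_i$ and its mirror image in that side, and put $\omega_i=\frac12$. For the other sites, put $W_i=V_i$ and $\omega_i=1$. Each $W_i$ is a convex polygon with $s_i$ in its interior. We have $\sum\omega_i=K$ and $\sum\omega_i\operatorname{area}(W_i)=\operatorname{area}(C)$.

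The regions $V_i$ subdivide $C$ into $k$ faces, with six vertices of degree 2 and all others of degree 3. By Euler's formula there are $3k+3$ edges. If $b$ of them lie on $\partial C$, the regions have $6k+6-b$ edges in total.

Let $t$ be the number of points on $\partial C$ where two outer regions meet. At such a point their common edge is perpendicular to the side, so in both polygons $W_i$ it merges with its mirror image. If $m_i$ is the number of edges of $W_i$, we get
$$\sum\omega_im_i=(6k+6-b)-g-t.$$
Each side of $C$ begins and ends with an edge of a region that is not outer. So at least $g+6-t$ edges on $\partial C$ belong to such regions, and $b\ge2g+6-t$. Therefore
$$\sum\omega_im_i\le6k-3g=6K.\tag{7}$$

**Step 3: The area bound.** Join $s_i$ to the vertices of $W_i$. A resulting triangle has an angle $\varphi\in(0,\pi)$ at $s_i$, between sides of lengths $\rho',\rho''\le\rho$. By strict concavity of the sine on $[0,\pi]$, there is a constant $\kappa>0$ with
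$$\sin\varphi\le\tfrac{\sqrt3}2-\tfrac\pi6+\tfrac\varphi2-\kappa\left(\varphi-\tfrac\pi3\right)^2.$$
Sum over all triangles with weights $\omega_i$. The angles at each site add up to $2\pi$, and $\frac{\sqrt3}2>\frac\pi6$. So (2) and (7) give
$$3\sqrt3K=\sum\omega_i\rho'\rho''\sin\varphi\le3\sqrt3K\rho^2-\kappa\sum\omega_i\left(\varphi-\tfrac\pi3\right)^2-\sum\omega_i(\rho^2-\rho'\rho'')\sin\varphi .$$
The two subtracted sums have nonnegative terms, so both are $O(k\varepsilon)$. With $\eta=\sqrt{k\varepsilon}$, every angle is $\frac\pi3+O(\eta)$, and every length $\rho',\rho''$ is $1+O(\eta)$. Hence each $W_i$ is a hexagon whose vertices are within $O(\eta)$ of those of a regular hexagon of circumradius 1 centered at $s_i$.

**Step 4: Matching regions to cells.** The region containing a fixed corner of $C$ has that corner as a vertex and two edges along $\partial C$. It therefore agrees with the corner cell up to $O(\eta)$.

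Suppose that $W_i$ nearly agrees with $H_c$, and let $c'$ be a neighboring reference center. The common edge of $H_c$ and $H_{c'}$ has its midpoint in $C$, at distance at least $\sqrt3/4$ from $\partial C$. The corresponding edge of $W_i$ is thus neither on $\partial C$, nor mirrored, nor merged. It is also an edge of some $W_j$ on its other side, and this $W_j$ nearly agrees with $H_{c'}$.

Each such step increases the error in orientation by $O(\eta)$. It increases the error in position by $O(\eta)$ plus a constant times the error in orientation. All reference centers are reached within $k$ steps, so each has a site within distance $O(k^2\eta)$. As there are $k$ sites, this is a bijection.

**Step 5: Returning to the original centers.** Let $s_i$ be the site of $c$. The set $H_c\cap C$ contains two opposite vertices of $H_c$. Move both toward $c$ by a distance $\zeta$, where $\zeta$ is a large constant times $k^2\eta$. The two resulting points are at least $1+\zeta/2$ from all other lattice points, and hence more than $\rho$ from all other sites. By (∗), both are within $\rho_0$ of $o_i$. They are $2-2\zeta$ apart, so $o_i$ is within $O(\sqrt\zeta)=O(k^{5/4}\varepsilon^{1/4})$ of their midpoint $c$. ∎

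### 2.7 Verifying the construction

By a *ball* we mean a geodesic disk in $P$ if $\lambda=1$, and a Euclidean disk if $\lambda=2$.

**Lemma 9.** *If $k$ balls of radius $1+4\delta$ cover $P$, then the instance has a solution.*

*Proof.* Each ball lies in the Euclidean disk with the same center and radius, so Lemma 8 applies. For large $\Gamma$, all $|u_c|$ are below any prescribed constant. A tip can then be covered only by the ball of its own cell. A point near an inner junction or a gate can be covered only by the balls of the cells meeting there.

**All constraints are nearly tight.** At an inner junction $v$, choose $y$ with $\langle y,n_a\rangle=\langle u_{c_a},n_a\rangle-\sigma(v)/3$ for $a=1,2,3$. This is possible because the right-hand sides sum to zero. The point $v+y$ is near $v$ and lies in $P$. By (4), it is at least $1-\sigma(v)/3$ from all three centers, so $\sigma(v)\ge-12\delta$.

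The middle tip of a boundary cell gives $\langle u_c,\nu_c\rangle\ge-O(\delta)$ in the same way. Equation (3) has $O(k)$ terms, so
$$|\sigma(v)|=O(k\delta),\qquad|\langle u_c,\nu_c\rangle|=O(k\delta).\tag{8}$$

**Boundary conditions.** Apply (4) to the other two tips of $c$, with $n=e^\pm$. Together with (8), this shows that $\langle u_c,\tau_c\rangle/\varepsilon$ is within $O(k/L)$ of $I_c$. Denote this number by $\tilde r_m,\tilde x_m,\tilde r'_m,\tilde x'_m$ for $c=A_m,B_m,A'_m,B'_m$, respectively.

Consider a spike whose apex is covered by the ball of $c\in\{A,B\}$. If $\lambda=1$, a path from the center to the apex must cross the base, so its length is at least $|b_v-c-u_c|+8\varepsilon-O(\varepsilon^2)$. If $\lambda=2$, we project the segment from the center to the apex onto $n_c$. In both cases,
$$1+4\delta\ge1+\varepsilon\ell_c-\langle u_c,n_c\rangle-O(\varepsilon^2).$$
So (5) holds up to $O(\delta)$. By (8), the first clause of (6) holds for $(\tilde x_m,\tilde r_m)$ and the second for $(\tilde x'_m,\tilde r'_m)$, both up to $O(k/L)$.

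**Signals.** By Lemma 6 and (8), two edges in $C$ that cross the same strip have slips differing by $O(k^2\delta)$. We use three families of strips. The table lists the slips divided by $\varepsilon$, up to $O(k/L)$, with $w$ pointing upward.

| Rows bounding the strip | Bottom edge and slip | Top edge and slip |
|---|---|---|
| $i+j=2m-1,\ 2m$ | $B_mA_m$: $\frac12(\tilde x_m-\tilde r_m)$ | $B'_mA'_m$: $\frac12(\tilde x'_m-\tilde r'_m)$ |
| $i+j=2m,\ 2m+1$ | $A_mB_{m+1}$: $\frac12(\tilde x_{m+1}-\tilde r_m)$ | $A'_mB'_{m+1}$: $\frac12(\tilde x'_{m+1}-\tilde r'_m)$ |
| $i=m-1,\ m$ | $B_mA_m$: $\tilde r_m-\tilde x_m$ | $A'_{m+h-1}B'_{m+h}$: $\tilde r'_{m+h-1}-\tilde x'_{m+h}$ |

The two slips in each line agree up to $O(k^2/L)$. For $m\le0$, all four boundary values are $O(k/L)$. The first two lines therefore give, by induction, $\tilde x'_m=\tilde x_m$ and $\tilde r'_m=\tilde r_m$ up to $O(k^3/L)$. The third line then gives
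$$\tilde x_{m+h}=\tilde r_{m+h-1}-\tilde r_m+\tilde x_m+O(k^3/L)\qquad(1-h\le m\le N).\tag{9}$$

Define $z_m=0$ for $m\le0$, and $z_m=z_{m-h}+\tilde r_m$ for $1\le m\le N+h$. The differences $x_m$ and $r_m$ of any sequence satisfy $x_{m+h}=r_{m+h-1}-r_m+x_m$. Comparing with (9), induction shows that $x_m=\tilde x_m+O(k^4/L)$ for $1-h\le m\le N+h$.

Hence $z$ satisfies the interval constraints and (6), and so also (1), up to $O(k^4/L)=O(1/(\Gamma k))$. Since $N+h+1\le k$, Lemma 5 gives a solution. ∎

### 2.8 Proof of Theorem 1 and Corollary 2

We have $k=O((N+h)h)$, and all vertices of $P$ lie in $\mathbb Q\times\sqrt3\,\mathbb Q$. Choose a rational $s$ with denominator $O(1/\delta)$ and $|s/\sqrt3-1|\le\delta/4$. Let $P^*$ be the image of $P$ under the map
$$(x,y)\mapsto\frac{1}{1+2\delta}\left(x,\ \frac{s}{\sqrt3}\,y\right).$$
The coordinates of $P^*$ are rationals with polynomially bounded numerators and denominators, and $P^*$ can be computed in polynomial time.

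If the instance has a solution, then by Lemma 7, $P^*$ has a partition into $k$ pieces of size at most $(1+\delta)(1+\delta/4)/(1+2\delta)\le1$. Conversely, a cover of $P^*$ by $k$ balls of radius $1+\delta$ gives a cover of $P$ by $k$ balls of radius $1+4\delta$. By Lemma 9, the instance then has a solution.

Every piece of size at most 1 lies in a ball of radius 1, so Theorem 1 follows from Lemma 4. For $\lambda=1$, the optimal $k$-center radius of $P^*$ is either at most 1 or more than $1+\delta$. As $1/\delta$ is polynomially bounded, Corollary 2 follows. ∎

## 3 Pieces of bounded diameter

We reduce from Subset Sum. We are given positive integers $a_1,\dots,a_q$ with sum $S$, and a target $b$ with $0\le b\le S$. Put $L=\Gamma4^qS^2$, $\varepsilon=L^{-2}$ and $\delta=L^{-3}$, again for a large integer constant $\Gamma$. We use the diameter bound $65+\delta$ and rescale at the end. The notation of this section is independent of Section 2.

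### 3.1 Wires and gadgets

Place trapezoids $T_0,\dots,T_{4q}$ between the lines $y=0$ and $y=33$, with $T_s$ symmetric about $x=56s$. For even $s$, the top has length 50 and the bottom has length 62. For odd $s$, these lengths are exchanged. Consecutive trapezoids share a side. The diagonals are the vectors $p=(56,33)$ and $\bar p=(56,-33)$, both of length 65.

The diagonals form two zigzag paths from left to right, which we call *wires*. Wire 1 uses $\bar p$ in the even trapezoids, and wire 2 uses $p$ there. For odd $s$, we add to $T_s$ the triangle with vertices $(56s\pm15,0)$ and $(56s,-20)$.

For $t=1,\dots,q$, we put a gadget on top of $T_s$, where $s=4t-2$. In coordinates relative to $(56s,0)$, let
$$J=(-25,33),\quad Z=(0,33),\quad Y=(0,93),\quad W=(-56,60),\quad E=(-29,36),\quad F=(-33,33).$$
Primes denote mirror images in the axis of $T_s$. Add the triangle $FJE$ to $T_{s-1}$ and its mirror image to $T_{s+1}$. Add the convex pentagon $O=JZYWE$ and its mirror image $O'$ as two new parts. We now have $k=6q+1$ *parts*, whose union is a simple polygon.

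The point $J$ lies on wire 1 and $J'$ lies on wire 2. These are the only wire vertices in the interior of the polygon. Put $n=Y-J=(25,60)$ and $n'=Y-J'=(-25,60)$. Then
$$\bar p=\alpha p-\beta n=\alpha'p-\beta'n',\qquad\alpha=\tfrac{279}{169},\quad\beta=\tfrac{1232}{845},\quad\alpha'=\tfrac1\alpha,\quad\beta'=\tfrac\beta\alpha.\tag{10}$$

We obtain $P$ by two small changes. First, in gadget $t$, define
$$\gamma_t=\frac{\varepsilon a_t}{\beta\alpha^{q-t}},\qquad\gamma'_t=\frac{\varepsilon a_t}{\beta'(\alpha')^{q-t}},\qquad U=Y+\frac{\gamma_t}{600}(-12,-5),\qquad U'=Y+\frac{\gamma'_t}{600}(12,-5).$$
Move $W$ to $U'-p$ and $W'$ to $U+\bar p$, and let the boundary run through $W,U,Y,U',W'$. We have
$$\langle U-Y,n\rangle=-\gamma_t,\qquad\langle U'-Y,n'\rangle=-\gamma'_t,\qquad\langle U'-Y,n\rangle=\langle U-Y,n'\rangle=0.\tag{11}$$
Second, move the last vertex of wire 1 to the right by $\varepsilon b/56$, and the last vertex of wire 2 by $\varepsilon(S-b)/56$.

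These changes, and all displacements below, have size $O(\Delta)$ for $\Delta=2^qS\varepsilon$. Note that $\Delta^2=\delta/\Gamma$.

For a set $I\subseteq\{1,\dots,q\}$, put $(g_t,g'_t)=(\gamma_t,0)$ if $t\in I$, and $(g_t,g'_t)=(0,\gamma'_t)$ otherwise. Starting from $f=0$, the updates $f\leftarrow\alpha f+\beta g_t$ for $t=1,\dots,q$ end with $f=\varepsilon\sum_{t\in I}a_t$. The primed updates end with $\varepsilon\sum_{t\notin I}a_t$.

### 3.2 Partitioning the polygon

**Lemma 10.** *If $\sum_{t\in I}a_t=b$ for some $I$, then $P$ has a partition into $k$ simple polygons of geodesic diameter at most $65+\delta$.*

*Proof.* We perturb the parts. In gadget $t$, let the edge between $O$ and $O'$ run from $Z$ to $U$ if $t\in I$, and from $Z$ to $U'$ otherwise.

Follow wire 1, starting with $f=0$. Move each vertex on the boundary to the right by $f/56$. Except at the two ends, the boundary is horizontal there. At the vertex $J$ of gadget $t$, displace $J$ by the vector $y$ with $\langle y,p\rangle=f$ and $\langle y,n\rangle=-g_t$. Then replace $f$ by $\langle y,\bar p\rangle=\alpha f+\beta g_t$. Treat wire 2 in the same way with primed quantities. Both wires end at the prescribed vertices of $P$, so the perturbed parts partition $P$.

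The geodesic diameter of a simple polygon is attained by two vertices (see [14]). Before the perturbation, the pairs of vertices at distance 65 are the trapezoid diagonals, $JY$, $WY$ and their mirror images. All other pairs have geodesic distance less than 64:

- In $O$, the largest remaining distances are $|EY|=\sqrt{4090}$ and $|WZ|=\sqrt{3865}$.
- Within a trapezoid, they are at most 62.
- In an odd part, the lowest vertex reaches the vertices at height 33 by segments of length less than 62, and those at height 0 by paths of length at most 35. The vertex $F$ is within geodesic distance 59 of all vertices, and $|EF|=5$.

These pairs stay below 65 after the perturbation. The parts $O$ and $O'$ remain convex, and the diagonals remain inside their parts.

The two ends of each diagonal are displaced equally in the direction of that diagonal. By (11), every vertex of $O$ among $U,Y,U'$ has a displacement from $Y$ whose inner product with $n$ is at most $-g_t$, which is the value for $J$. Among $U,Y,U'$, the point $U'=W+p$ is farthest in direction $p$. The same holds symmetrically for $O'$. So no pair at distance 65 is stretched to first order. By (4), each has length at most $65+O(\Delta^2)\le65+\delta$. ∎

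### 3.3 Verifying the construction

**Lemma 11.** *If $P$ is covered by $k$ sets of diameter at most $65+\delta$, then $\sum_{t\in I}a_t=b$ for some $I$.*

*Proof.* Give each part a reference point: $(56s,20)$ for even $T_s$, $(56s,-20)$ for odd $T_s$, and $W$ and $W'$ for $O$ and $O'$. These $k$ points have pairwise distances above 68, so each set contains exactly one. We denote the sets by $\hat T_s$, $\hat O$ and $\hat O'$ accordingly.

Points near $Y$ are more than 72 from all reference points other than $W$ and $W'$. Consider the point on the edge $U'W'$ at distance $3\delta$ from $U'$. Since $\langle p,\bar p\rangle/65^2>0.48$, it is more than $65+\delta$ from $W$, so it belongs to $\hat O'$. Symmetrically, $\hat O$ contains a point within $3\delta$ of $U$.

Let $I$ be the set of gadgets in which $Y\in\hat O'$. In all other gadgets, $Y\in\hat O$. By (11), $\hat O$ contains a point $y_0$ with $\langle y_0-Y,n\rangle\ge-g_t-O(\delta)$. As $Y-J=n$ has length 65, the diameter bound gives
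$$\langle y-J,n\rangle\ge-g_t-O(\delta)\qquad\text{for all }y\in\hat O.\tag{12}$$
The primed statement holds for $\hat O'$.

The set $\hat O$ lies within 66 of both $Y$ and $W$, so the only wire vertex it can approach is $J$. Likewise, $\hat O'$ can approach only $J'$. Each wire vertex is more than 80 from the reference points of the trapezoids that do not contain it. Hence a point near a wire vertex can belong only to the sets of the parts that meet there.

Now follow wire 1, using the unperturbed wire vertices. Let $d=V'-V$ be its diagonal in $T_s$. If $\hat T_s$ contains a point $y_0$ with $\langle y_0-V,d\rangle\le f$, then
$$\langle y-V',d\rangle\le f+65\delta\qquad\text{for all }y\in\hat T_s.\tag{13}$$
The first vertex of the wire belongs to $\hat T_0$, so we start with $f=0$.

If $V'$ is on the boundary and $s<4q$, then the point $V'+((f+66\delta)/56,\,0)$ lies in $P$ and violates (13). It therefore belongs to $\hat T_{s+1}$, and we continue with $f+66\delta$.

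If $V'$ is the vertex $J$ of gadget $t$, choose $y$ with $\langle y,p\rangle=f+66\delta$ and $\langle y,n\rangle=-g_t-O(\delta)$, so that $J+y$ violates both (12) and (13). This point lies in $P$, so it belongs to $\hat T_{s+1}$. By (10), we continue with $\alpha f+\beta g_t+O(\delta)$.

Throughout, $f=O(\Delta)$, so the chosen points are indeed near the wire vertices. Since $\alpha<2$, the accumulated error is $O(2^q\delta)$. The moved last vertex of wire 1 belongs to $\hat T_{4q}$, so (13) gives the first of the following inequalities. Wire 2 gives the second:
$$\varepsilon b\le\varepsilon\sum_{t\in I}a_t+O(2^q\delta),\qquad\varepsilon(S-b)\le\varepsilon\sum_{t\notin I}a_t+O(2^q\delta).$$
The error terms are less than $\varepsilon$, and $b$, $S$ and the $a_t$ are integers. Hence $\sum_{t\in I}a_t=b$. ∎

*Proof of Theorem 3.* Scale $P$ by $1/(65+\delta)$. The result has rational coordinates of polynomial bit length and height less than $113/65<2$. The diameter of a piece is at most its geodesic diameter, so Lemmas 10 and 11 prove all four claims. ∎

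## 4 Concluding remarks

Theorems 1 and 3 answer the question in [5] for all four geodesic problems. Of the six partitioning problems in [2], the ones for rotated squares and for bounded perimeter are now the only two for which we know no hardness proof in simple polygons.

We do not know whether the diameter problems are strongly NP-hard. The area argument of Section 2.6 does not carry over, because the regular hexagon is not the largest hexagon of unit diameter [9].

It also remains open whether covering a *convex* polygon with unit disks is NP-hard. Our tips force the outermost disks into a known pattern, and a convex boundary offers no obvious substitute.

Finally, we do not show that any of these problems is in NP. Our results also leave room for a PTAS for the number of pieces, as is known for axis-aligned squares [1].
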